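# Neutral-current neutrino–nucleus scattering off $^{127}$I and $^{133}$Cs: Non-perturbative upper bounds on the incoherent and spin-dependent contributions for odd-A nuclei

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:**

Corrections to coherent elastic neutrino–nucleus scattering (CEvNS) on CsI are at present estimated either from the uncorrelated-nucleon factor $1-|F(q)|^2$ or from truncated many-body calculations. Neither method controls its many-body error. We derive a closed-form upper bound on the complete axial cross section, summed over all multipoles and final states, with energy conservation and without any many-body approximation. It holds for every Hamiltonian made of a mean field, attractive time-even forces of any strength (such as pairing and quadrupole forces), and a repulsive spin–isospin force. The nucleus enters only through the strength of that repulsion, a radius, and the odd–even mass difference. With empirical values of these inputs, the axial cross section of $^{127}$I and $^{133}$Cs is below 2%, 4% and 9% of CEvNS at $E_\nu=10$, 30 and 50 MeV. For decay-at-rest neutrinos and 40 keV recoils, the $1-|F|^2$ prescription exceeds the largest possible axial rate by a factor of at least five. If the $f$-sum rule is also assumed, the total cross section at 10 MeV lies within 4% of CEvNS, which excludes a recently reported enhancement by a factor of two.

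*Keywords:* Neutrino-nucleus scattering, Incoherent scattering, Odd-A nuclei, $^{127}$I, $^{133}$Cs, COHERENT, Sum rules, Odd–even mass difference

## 1. INTRODUCTION

CEvNS was predicted by Freedman [1] and has been measured on CsI by the COHERENT Collaboration [2]. The elastic process is well understood: its nuclear responses, radiative corrections and axial part have all been calculated [3–5]. The main open nuclear question concerns scattering that leaves the nucleus excited, which at tens of MeV is driven mostly by the axial current.

The standard analytical treatment is that of Bednyakov and Naumov [6]. Their inelastic strength consists of $A(1-|F|^2)$ and $A(A-1)$ two-nucleon covariances, and the covariances are dropped. Farooq, Mahmood and Khan [7] combined this prescription with spin and electroweak terms for $^{127}$I and $^{133}$Cs. They report a total cross section about twice CEvNS at 10 MeV and incoherent dominance at 50 MeV.

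The best microscopic results for these nuclei come from the quasiparticle-phonon model [8] and from a one-shell calculation of Gamow–Teller strength [9]. Each treats one interaction in a truncated space of configurations. Cross sections can also be obtained from Monte Carlo Euclidean responses [10]. Auxiliary-field Monte Carlo reaches heavy even–even nuclei for "good-sign" Hamiltonians [11–13], but odd particle number brings the sign problem back [12]. To our knowledge, no rigorous limit on the axial strength of an interacting odd-A nucleus of this size improves on the trivial order $A^2$.

This work proves such a limit. For every Hamiltonian in the class defined in Sec. 2B, the elastic plus inelastic axial cross section at neutrino energy $E$ obeys

$$\sigma_A(E)\le \frac{G_F^2g_A^2}{18\pi\kappa}\,\frac{a\,(E+a)^3}{a-\Delta}\;J\!\left(\frac{\ell(E+a)}{2}\right)\qquad\text{for every }a>\Delta . \tag{1}$$

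Here $\kappa$ is the strength of the spin–isospin repulsion, $\ell$ is a length of the order of the nuclear radius, and $\Delta$ is the odd–even mass difference. The function $J$, given in Eq. (17), lies between 1 and 1.3 at decay-at-rest (DAR) energies. Since $\kappa\propto1/A$, the bound is linear in $A$, whatever the pairing, deformation or shell structure.

The new results are: (i) an operator inequality for the energy cost of spin-polarizing an odd-A nucleus, (ii) a sum-rule inequality that follows from it, and (iii) Eq. (1) and its analogue for the DAR recoil spectrum.

Three known ideas are used. The positivity of time-reversal-paired determinants is from Ref. [11]. Bounding a susceptibility by shifting a square in the Hamiltonian is the method of Gaussian domination [14], which Kubo and Kishi applied to the Hubbard model [15]. Lee used auxiliary fields to bound odd-particle energies by those of the even neighbors for spin-independent forces [16]; see also Ref. [17].

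Section 2 contains the derivations. Section 3 evaluates the bounds for both nuclei and states their limitations, and Section 4 concludes.

## 2. MATHEMATICAL FRAMEWORK

### A. Cross Sections

We use the leading non-relativistic one-body currents, built from

$$\hat\rho(\mathbf q)=\sum_i g^V_i e^{i\mathbf q\cdot\mathbf r_i},\qquad \hat{\mathbf S}(f)=\sum_i f(\mathbf r_i)\,\boldsymbol\sigma_i\,\tau_{3i}, \tag{2}$$

where $g_n^V=-\tfrac12$ and $g_p^V=\tfrac12-2\sin^2\theta_W$. The axial coupling is $g=g_A/2$.

Let $\mathbf n$ and $\mathbf n'$ be the incoming and outgoing neutrino directions. For excitation energy $\omega$ the momentum transfer is $\mathbf q(\omega)=E\mathbf n-(E-\omega)\mathbf n'$. The recoil energy $E_T=q^2/2m_A$ is negligible in the energy balance. Then

$$\frac{d\sigma}{d\Omega}=\frac{G_F^2}{4\pi^2}\sum_{\omega_f\le E}(E-\omega_f)^2\Big[(1+\cos\theta)\,|\langle f|\hat\rho(\mathbf q)|0\rangle|^2+g^2|\langle f|\,\mathbf l\cdot\hat{\mathbf S}(e^{i\mathbf q\cdot\mathbf r})|0\rangle|^2\Big], \tag{3}$$

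with $\mathbf q=\mathbf q(\omega_f)$. An average over the ground-state multiplet is understood throughout. The complex vector $\mathbf l$ is the spatial lepton current. It depends only on $\mathbf n$ and $\mathbf n'$, and satisfies

$$\mathrm{Re}\,l_il_j^*=n_in_j'+n_jn_i'+\delta_{ij}(1-\cos\theta),\qquad |\mathbf l|^2=3-\cos\theta .$$

Rotational invariance and parity remove the vector–axial interference and the antisymmetric part of the spin response. The second term of Eq. (3) defines $\sigma_A$. It includes the elastic spin contribution of an odd-A nucleus.

Let $R_V$, $R_T$ and $R_L$ be the strength functions of $\hat\rho$, of one transverse component of $\hat{\mathbf S}(e^{i\mathbf q\cdot\mathbf r})$, and of its longitudinal component. Put $u=2E-\omega$. Using $d\Omega=2\pi m_A\,dE_T/[E(E-\omega)]$, Eq. (3) becomes

$$\frac{d\sigma}{dE_T}=\frac{G_F^2m_A}{4\pi E^2}\int d\omega\left[(u^2-q^2)\Big(R_V+g^2\frac{\omega^2}{q^2}R_L\Big)+g^2\Big(1-\frac{\omega^2}{q^2}\Big)(u^2+q^2)R_T\right], \tag{4}$$

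where $0\le\omega\le\min(q,2E-q)$. The elastic part of $R_V$ gives the CEvNS cross section $\sigma_c$. The axial part of the prescription of Refs. [6,7] corresponds to $R_T=A(1-|F|^2)\,\delta(\omega)$.

### B. Nuclear Hamiltonian

The single-particle space is finite but arbitrarily large, and one-body operators are projected onto it. Time reversal $\Theta$ acts on this space with $\Theta^2=-1$. We call a matrix *even* if it commutes with $\Theta$ and does not mix protons with neutrons. Even matrices need not be Hermitian. A hat denotes the corresponding one-body operator.

We consider Hermitian Hamiltonians, invariant under rotations and parity, of the form

$$H=\hat h-\frac12\sum_\gamma\hat K_\gamma^{\,2}+\frac12\sum_{\alpha}\sum_{j=1}^3\hat D_{\alpha j}^{\,2},\qquad \hat D_{\alpha j}=\hat S_j(f_\alpha), \tag{5}$$

where $h$ and $K_\gamma$ are arbitrary even matrices and the functions $f_\alpha$ are real. This is the good-sign form of Ref. [11].

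The first term contains any central and spin–orbit mean field. The second contains all attractive multipole forces. It also contains pairing. Indeed, up to a one-body term, $-GP^\dagger P$ is a negative multiple of $\sum_{kl}\{\hat Y_{kl},\hat{\bar Y}_{kl}\}$, where $\hat Y_{kl}=a_k^\dagger a_l$ and $\bar Y=\Theta Y\Theta^{-1}$. Each anticommutator is twice the sum of the squares of the even operators $(\hat Y+\hat{\bar Y})/2$ and $(\hat Y-\hat{\bar Y})/2i$.

The third term is the repulsive force $\sum_\alpha f_\alpha(\mathbf r)f_\alpha(\mathbf r')\,\boldsymbol\sigma\cdot\boldsymbol\sigma'\tau_3\tau_3'$. We characterize its long-wavelength part by two constants, $\kappa$ and $\ell$. For all $|\mathbf q|\le2E$, unit vectors $\mathbf e$ and real $x,y$, we require complex coefficients $c_\alpha$ such that

$$\hat{\mathbf S}\big((x+iy\,\mathbf e\cdot\mathbf r)e^{i\mathbf q\cdot\mathbf r}\big)=\sum_\alpha c_\alpha\hat{\mathbf S}(f_\alpha),\qquad \sum_\alpha|c_\alpha|^2\le\frac{x^2+\ell^2y^2}{\kappa}. \tag{6}$$

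The standard example is $f_\alpha=\sqrt\kappa\,\varphi_\alpha$, where the $\varphi_\alpha$ form a complete real orthonormal set with respect to a spherical nuclear density normalized to one. Parseval's identity then gives Eq. (6) with $\ell^2=\langle r^2\rangle/3$. In a finite model space the sum over $\alpha$ reduces to finitely many squares. Its first members are the separable Gamow–Teller force of strength $\kappa$ and the spin-dipole force with Bohr–Mottelson scaling [18,19].

Both targets have odd $Z$ and even $N$. Let $\mathcal E_Z$ be the ground-state energy of $H$ at fixed $N$. The odd–even mass difference is

$$\Delta=\mathcal E_Z-\tfrac12(\mathcal E_{Z-1}+\mathcal E_{Z+1}). \tag{7}$$

### C. Spin Stiffness and Sum Rule for Odd-A Nuclei

We first show that, on the states of the odd-A nucleus and for every real vector $b=(b_{\alpha j})$,

$$H-\mathcal E_Z+\Delta+\tfrac12|b|^2\;\ge\;b\cdot\hat D . \tag{8}$$

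*Auxiliary fields.* Define $H(b)=H-b\cdot\hat D+\frac12|b|^2$. This is Eq. (5) with each $\hat D$ replaced by $\hat D-b$. Let $T_L(b)$ be the $L$-step Lie–Trotter product, with step $\epsilon=t/L$, which converges to $e^{-tH(b)}$. For a standard Gaussian variable $\xi$,

$$e^{\epsilon\hat K^2/2}=\mathbb E\,e^{\sqrt\epsilon\,\xi\hat K},\qquad e^{-\epsilon(\hat D-b)^2/2}=\mathbb E\big[e^{-i\sqrt\epsilon\,\xi b}\,e^{i\sqrt\epsilon\,\xi\hat D}\big]. \tag{9}$$

Spin is odd under the antilinear map $\Theta$, so $iD$ is even. Therefore

$$T_L(b)=\mathbb E\big[e^{i\vartheta}\,\Gamma(U)\big], \tag{10}$$

where $U$ is a random even matrix and $\Gamma(U)$ applies $U$ to every orbital of a Slater determinant. The distribution of $U$ does not depend on $b$. The phase $\vartheta$ is real and vanishes for $b=0$.

*Odd proton number.* Let $\nu_Z$ be the operator norm of $\Gamma(U)$ on the sector $(Z,N)$. It is the product of the $Z$ largest singular values of the proton block of $U$ and the $N$ largest of the neutron block. Since $U^\dagger U$ commutes with $\Theta$, Kramers' theorem makes the ordered singular values of each block equal in pairs. For odd $Z$, the $Z$th and $(Z+1)$th proton values thus coincide, and

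$$\nu_Z^2=\nu_{Z-1}\,\nu_{Z+1}. \tag{11}$$

*Even–even neighbors.* Call a Slater determinant *paired* if its proton and neutron parts both have the form $v_1\wedge\Theta v_1\wedge\dots\wedge v_k\wedge\Theta v_k$. Paired determinants span each even–even sector, because

$$v\wedge\Theta w=\tfrac14\sum_{m=0}^3 i^m\,(v+i^mw)\wedge\Theta(v+i^mw).$$

For two paired determinants, $\langle\Phi'|\Gamma(U)|\Phi\rangle$ is the determinant of a matrix made of $2\times2$ blocks of the form $\begin{pmatrix}\mu&\mu'\\-\bar\mu'&\bar\mu\end{pmatrix}$. Such a matrix commutes with an antiunitary map of square $-1$. Its non-real eigenvalues occur in conjugate pairs and its real eigenvalues have even multiplicity. The determinant is therefore non-negative [11].

Choose a basis $\Phi_m$ of paired determinants. All norms on a finite-dimensional space are equivalent, so

$$\nu_{Z\pm1}\le C\sum_{m,m'}\langle\Phi_{m'}|\Gamma(U)|\Phi_m\rangle ,$$

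with $C$ independent of $U$. No absolute values are needed, because every term is non-negative. Averaging and using Eq. (10) at $b=0$ gives

$$\limsup_{L\to\infty}\mathbb E\,\nu_{Z\pm1}\le C\sum_{m,m'}\langle\Phi_{m'}|e^{-tH}|\Phi_m\rangle\le C'e^{-t\mathcal E_{Z\pm1}}, \tag{12}$$

with $C'$ independent of $t$.

*Combination.* Equations (10)–(12) and the Cauchy–Schwarz inequality give, in the odd sector,

$$\|e^{-tH(b)}\|\le\limsup_{L\to\infty}\sqrt{\mathbb E\nu_{Z-1}\;\mathbb E\nu_{Z+1}}\le C'e^{-t(\mathcal E_Z-\Delta)} .$$

Letting $t\to\infty$ shows that $H(b)\ge\mathcal E_Z-\Delta$, which is Eq. (8). The constant $C'$, which depends on the model space, has dropped out. Setting $b=0$ shows that $\Delta\ge0$. For an even–even target Eq. (11) is not needed, and all results below hold with $\Delta=0$.

We next turn Eq. (8) into a statement about transition strengths. For $a>\Delta$ define

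$$\|O\|_a^2=\sum_f\frac{|\langle f|O|0\rangle|^2}{\omega_f+a},$$

where the sum includes the ground-state multiplet. For every complex vector $c$,

$$\|c\cdot\hat D\|_a^2\le\frac{a}{2(a-\Delta)}\,|c|^2 . \tag{13}$$

To prove this, first take $c$ real and write $O=c\cdot\hat D$ and $X=H-\mathcal E_Z+a$. Choose $\lambda>0$ with $\lambda^2|c|^2=2(a-\Delta)$. Equation (8) with $b=\pm\lambda c$ reads $X\ge\pm\lambda O$. Hence $X^{-1/2}OX^{-1/2}$ has norm at most $1/\lambda$. Applying this operator to a ground state gives $\|O\|_a^2/a\le1/\lambda^2$, which is Eq. (13).

For complex $c$, write $O=O_1+iO_2$, where $O_1$ and $O_2$ have real coefficients. Time reversal commutes with $H$ and maps $O$ to $-O^\dagger$, so $\|O\|_a=\|O^\dagger\|_a$. The parallelogram law then gives $\|O\|_a^2=\|O_1\|_a^2+\|O_2\|_a^2$, which completes the proof.

Equation (13) can be saturated. Take a single $s_{1/2}$ proton orbit with $H=\frac12\hat D^2$ and $\hat D=\sqrt\kappa\,\hat\sigma_z$. Then $\Delta=\kappa/2$, and equality holds at $a=\kappa$. The odd–even term therefore cannot be omitted.

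Combining Eqs. (6) and (13) gives the form used below:

$$\big\|\mathbf l\cdot\hat{\mathbf S}\big((x+iy\,\mathbf e\cdot\mathbf r)e^{i\mathbf q\cdot\mathbf r}\big)\big\|_a^2\le B\,|\mathbf l|^2(x^2+\ell^2y^2),\qquad B=\frac{a}{2\kappa(a-\Delta)} . \tag{14}$$

It holds for any complex vector $\mathbf l$. In particular, $\int d\omega\,R_{T,L}/(\omega+a)\le B$.

For an even–even nucleus, $a\to0$ shows that the static spin susceptibility is at most $1/\kappa$. In the random-phase approximation this follows from $\chi=\chi_0/(1+\kappa\chi_0)$. Equation (14) shows that the limit survives all correlations, and extends it to odd $A$.

### D. Total Axial Cross Section

In Eq. (3) the momentum transfer changes from one final state to the next, so Eq. (14) cannot be inserted directly. We fix $\mathbf n'$ and define, for $0\le s\le E$,

$$\psi(s)=\sqrt{s+a}\,(E-s),\qquad z_f(s)=\psi(s)\,\langle f|\,\mathbf l\cdot\hat{\mathbf S}(e^{i\mathbf q(s)\cdot\mathbf r})|0\rangle .$$

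The axial sum in Eq. (3) is then $g^2\Sigma$, where $\Sigma=\sum_{\omega_f\le E}|z_f(\omega_f)|^2/(\omega_f+a)$.

Integrate $d|z_f|^2/ds$ to the point $\omega_f$, once from $s=0$ and once from $s=E$, where $z_f$ vanishes. Averaging the two expressions gives

$$|z_f(\omega_f)|^2\le\tfrac12|z_f(0)|^2+\int_0^E|z_f|\,|z_f'|\,ds . \tag{15}$$

Since $d\mathbf q/ds=\mathbf n'$, the derivative $z_f'$ is a matrix element of the operator in Eq. (14) with $x=\psi'$, $y=\psi$ and $\mathbf e=\mathbf n'$. We divide Eq. (15) by $\omega_f+a$, sum over $f$, and apply the Cauchy–Schwarz inequality and Eq. (14). With $\phi=\psi^2$,

$$\frac{\Sigma}{B|\mathbf l|^2}\le\frac{\phi(0)}2+\int_0^E\sqrt{\tfrac14\phi'^2+\ell^2\phi^2}\,ds\le\int_{-a}^E\sqrt{\tfrac14\phi'^2+\ell^2\phi^2}\,ds . \tag{16}$$

The second step uses the fact that the polynomial $\phi$ vanishes at $s=-a$.

Substituting $s+a=(E+a)x$ turns the last integral into

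$$\tfrac12(E+a)^3\int_0^1(1-x)\sqrt{(1-3x)^2+4\ell^2(E+a)^2x^2(1-x)^2}\;dx .$$

We now use $x(1-x)\le\frac14$ and set $y=3x-1$. The integral is then at most $\frac4{27}(E+a)^3J(\eta)$, where

$$J(\eta)=\frac38\int_{-1}^{2}(2-y)\sqrt{y^2+\eta^2}\,dy,\qquad\eta=\frac{\ell(E+a)}2 . \tag{17}$$

The function $J$ is elementary and increasing, with $J(0)=1$. Finally, $\int|\mathbf l|^2d\Omega=12\pi$, so that

$$\sigma_A\equiv\frac{3G_F^2g^2E^2}{\pi}\,N_{\rm eff}(E),\qquad N_{\rm eff}(E)\le\frac{4B\,(E+a)^3}{27E^2}\,J(\eta). \tag{18}$$

This is Eq. (1). The quantity $N_{\rm eff}$ is the number of free static nucleons that would give the same axial cross section.

### E. Spectral Functions and Recoil Rates

The delayed DAR spectra are proportional to $E^2(m_*-2E)$ for $E\le m_\mu/2$. Here $m_*=m_\mu$ for $\nu_e$ and $m_*=3m_\mu/2$ for $\bar\nu_\mu$. At fixed recoil energy, only excitations below $W=m_\mu-q$ can contribute. Folding Eq. (4) with these spectra gives $R_T$ a weight proportional to $(1-\omega^2/q^2)\,w(\omega)$, where

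$$w(\omega)=\int_q^{m_\mu-\omega}(m_*-u-\omega)(u^2+q^2)\,du . \tag{19}$$

Substitute $u=q+(W-\omega)x$ with $0\le x\le1$. The Jacobian is $W-\omega$, and both factors of the integrand are non-increasing in $\omega$ at fixed $x$. For $\nu_e$ the first factor equals $(W-\omega)(1-x)$. Hence $w(\omega)\le w(0)(1-\omega/W)^p$, with $p=2$ for $\nu_e$ and $p=1$ for $\bar\nu_\mu$.

Because $u\le m_\mu$ and $\omega\le\min(q,W)$, the weight of $R_L$ is at most $\zeta\,w(\omega)$, where

$$\zeta=\min\Big(1,\frac{W^2}{q^2}\Big)\,\frac{m_\mu^2-q^2}{m_\mu^2+q^2}.$$

Let $\mathcal N(E_T)$ be the folded axial rate divided by the rate obtained from $R_T=\delta(\omega)$. Equation (14) gives $\mathcal N\le(1+\zeta)B\max_{0\le\omega\le W}(\omega+a)(1-\omega/W)^p$. Maximizing over the larger interval $[-a,W]$ yields

$$\mathcal N_{\nu_e}\le(1+\zeta)B\,\frac{4(W+a)^3}{27W^2},\qquad \mathcal N_{\bar\nu_\mu}\le(1+\zeta)B\,\frac{(W+a)^2}{4W}. \tag{20}$$

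The uncorrelated prescription gives $\mathcal N=A(1-|F|^2)$ for both flavors.

### F. Vector Excitations and Electroweak Corrections

The density is time-even, so Eq. (8) does not constrain it. For this channel we make the additional, standard assumption that the $f$-sum rule holds [18]:

$$\int\omega R_V\,d\omega=\frac{\Lambda q^2}{2m_N},\qquad\Lambda=N(g_n^V)^2+Z(g_p^V)^2 .$$

The strength at $\omega\ge\omega_c$ is then at most $\Lambda q^2/(2m_N\omega_c)$. Inserting this in Eq. (4), using $u\le2E$ and integrating over $q\le2E$ gives

$$\sigma_V(\omega\ge\omega_c)\le\frac{2G_F^2\Lambda E^4}{3\pi m_N\omega_c}. \tag{21}$$

If $\omega_c$ is the energy of the first excited level, Eq. (21) covers all vector excitations. The total cross section then lies between $\sigma_c$ and the sum of $\sigma_c$ and the right-hand sides of Eqs. (1) and (21).

The running of $\sin^2\theta_W$ and the neutrino charge radius shift $g_p^V$ only. They affect $\sigma_c$ [4] and, negligibly, $\Lambda$. Equations (1) and (20) are unchanged.

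## 3. RESULTS AND DISCUSSION

All numbers in this section are direct evaluations of the formulas above. We use the unquenched $g_A=1.27$, $\ell=2.8$ fm, and $\kappa=23/A$ MeV from Gamow–Teller resonance systematics [19].

Measured masses [20] give $\Delta=0.98$ MeV for $^{127}$I and $1.04$ MeV for $^{133}$Cs. The smooth Coulomb and symmetry energies lower these differences by about 0.35 MeV, and Eq. (5) does not fully contain them. We therefore take the larger value $\Delta=1.4$ MeV, which weakens the bounds.

The CEvNS cross section serves only as a normalization. We use $F=j_0(qR_w)$ with weak radius $R_w=5.1$ fm, which gives

$$\sigma_c=\frac{G_F^2Q_w^2E^2}{\pi}\int_0^12(1-y)\,j_0^2(2ER_w\sqrt y)\,dy .$$

The integral equals 0.971, 0.772 and 0.510 at 10, 30 and 50 MeV. The squared weak charge $Q_w^2=(Ng_n^V+Zg_p^V)^2$ is 1425 for Cs and 1281 for I. For the uncorrelated prescription we use $|F|^2=e^{-q^2\ell^2}$.

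*Table 1: Bounds from Eqs. (18) and (21). The last column refers to $\omega_c=1$ MeV.*

| Target | $E$ (MeV) | $a$ (MeV) | $J$ | $N_{\rm eff}\le$ | $N_{\rm eff}$, uncorrelated | $\sigma_A\le$ (cm²) | $\sigma_A/\sigma_c\le$ | $\sigma_V/\sigma_c\le$ |
|---|---|---|---|---|---|---|---|---|
| $^{133}$Cs | 10 | 3.5 | 1.025 | 18.0 | 5.8 | $3.7\times10^{-41}$ | 1.6% | 0.1% |
| | 30 | 4.5 | 1.122 | 31.8 | 42 | $5.8\times10^{-40}$ | 3.5% | 1.1% |
| | 50 | 5.5 | 1.260 | 49.5 | 82 | $2.5\times10^{-39}$ | 8.2% | 4.8% |
| $^{127}$I | 10 | 3.5 | 1.025 | 17.2 | 5.5 | $3.5\times10^{-41}$ | 1.7% | 0.1% |
| | 30 | 4.5 | 1.122 | 30.4 | 40 | $5.6\times10^{-40}$ | 3.7% | 1.2% |
| | 50 | 5.5 | 1.260 | 47.3 | 78 | $2.4\times10^{-39}$ | 8.8% | 5.0% |

The limits on $N_{\rm eff}$ in Table 1 are more than 300 times smaller than $A^2$. At 30 and 50 MeV they also lie below the uncorrelated value. No Hamiltonian of the form (5) with these inputs can therefore reproduce the $1-|F|^2$ cross section at those energies.

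The first excited levels lie at 81 keV in Cs and 57.6 keV in I. With these values of $\omega_c$, Eq. (21) limits all vector excitations at 10 MeV to 1.2% and 1.8% of CEvNS. For both nuclei,

$$1\le\sigma_{\rm tot}/\sigma_c\le1.04\qquad(E=10\ \text{MeV}). \tag{22}$$

The factor of two reported in Ref. [7] would require $\kappa$ to be more than 50 times smaller than its empirical value.

At 50 MeV, the whole axial channel and all vector excitations above 1 MeV together supply at most 14% of CEvNS. These channels cannot produce the incoherent dominance reported there.

*Table 2: Bounds on the DAR axial recoil rate from Eq. (20), given as Cs / I. Prompt $\nu_\mu$ do not reach these recoil energies.*

| $E_T$ (keV) | $a$ (MeV) | $W$ (MeV) | $\mathcal N_{\nu_e}\le$ | $\mathcal N_{\bar\nu_\mu}\le$ | $\mathcal N$, uncorrelated |
|---|---|---|---|---|---|
| 20 | 5 | 35.3 / 36.9 | 35 / 35 | 51 / 51 | 84 / 78 |
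| 30 | 4 | 19.5 / 21.5 | 23 / 23 | 32 / 33 | 103 / 97 |
| 40 | 3 | 6.2 / 8.4 | 17 / 17 | 19 / 21 | 115 / 108 |

Table 2 shows that the uncorrelated prescription also has the wrong trend. Its effective nucleon number rises with recoil energy, while the largest possible value falls. Near the endpoint only low excitation energies are accessible, and Eq. (14) limits the strength that can lie there. At 40 keV, correlations and energy conservation must remove at least 80% of the uncorrelated axial rate.

For flux-averaged cross sections we take $a=5$ MeV and $J\le1.28$. The spectral average of $(E+a)^3$ is $6.14\times10^4$ MeV³ for $\nu_e$ and $8.84\times10^4$ MeV³ for $\bar\nu_\mu$. The prompt $\nu_\mu$ line is covered by the 30 MeV entry of Table 1. For either nucleus,

$$\langle\sigma_A\rangle_{\nu_\mu}\le5.9\times10^{-40}\,\text{cm}^2,\quad\langle\sigma_A\rangle_{\nu_e}\le9.6\times10^{-40}\,\text{cm}^2,\quad\langle\sigma_A\rangle_{\bar\nu_\mu}\le1.4\times10^{-39}\,\text{cm}^2. \tag{23}$$

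The flavor average is about 5% of the CEvNS prediction of $1.89\times10^{-38}$ cm² used by COHERENT [2]. This comparison assumes no rejection of events by their de-excitation photons.

These results have four limitations.

First, the theorem concerns the class (5). It treats pairing, deformation, spin–orbit splitting and cross-shell correlations exactly. It does not cover general tensor, charge-exchange or repulsive time-even forces, and so does not include chiral Hamiltonians. Beyond the symmetries and Eq. (6), however, Sections 2D and 2E rest only on Eq. (8). They apply to any Hamiltonian for which that inequality is established with some $\Delta$.

Second, the identification of $\kappa$, $\ell$ and $\Delta$ with empirical values is an input and is not proved. The value of $\kappa$ comes from random-phase fits at $q=0$, and its use at finite $q$ follows the scaling of Sec. 2B. Every axial limit is proportional to $g_A^2/\kappa$ and can be rescaled accordingly.

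Third, weak magnetism, other velocity-dependent terms, the strange axial coupling and two-body currents are omitted. Exchange forces would raise the right-hand side of Eq. (21).

Fourth, the results are upper limits, and they do not replace the central estimates of Refs. [8,9]. They leave out the kinetic contribution to the spin stiffness, and the odd–even term weakens them by a factor of about two at 30–50 MeV. The true cross sections may be several times smaller.

## 4. CONCLUSION

For a broad class of interacting nuclear Hamiltonians, the axial neutral-current cross section of an odd-A nucleus is bounded by the closed expression (1). The bound includes every multipole and final state, does not depend on the size of the model space, and needs no wave function. Odd particle number, which obstructs Monte Carlo calculations, enters only through the odd–even mass difference.

With empirical inputs for $^{127}$I and $^{133}$Cs, the axial channel is below 9% of CEvNS at 50 MeV and at most about 5% of it for a DAR flux. At 40 keV recoil energy it lies at least five times below the $1-|F|^2$ estimate. Extending Eq. (8) to tensor and charge-exchange forces, and including the kinetic stiffness, remain open problems.
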